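# Exact minimum degree conditions for monochromatic paths in 2-coloured bipartite graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *colouring* is a red/blue edge-colouring, and $P_r$ is the path on $r$ vertices. For $1\le d\le n$ put

$$\kappa=\kappa(n,d)=\begin{cases}\lceil d/2\rceil,& d\le 2n/3,\\ \min\{2d-n,\lceil n/2\rceil\},& d>2n/3.\end{cases}$$

### Known results

Gyárfás and Lehel [6] and Faudree and Schelp [5] proved that every colouring of $K_{a+b-1,a+b-1}$ has a red $P_{2a}$ or a blue $P_{2b}$.

DeBiasio and Krueger [4] considered coloured bipartite graphs with $n$ vertices on each side and minimum degree at least $d$. They found a monochromatic cycle of length at least $2\kappa-o(n)$. For $d\ge(3/4+\gamma)n$ and $n\ge n_0(\gamma)$, their stability theorem gives a monochromatic $P_{2\lceil n/2\rceil}$ and a monochromatic cycle of length at least $2\lfloor n/2\rfloor$. They asked for exact versions of these results.

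Zhang and Peng [13] later proved an asymptotic off-diagonal version, again for $d\ge(3/4+\gamma)n$. Exact cycle results are known for complete bipartite hosts (Yan and Peng [12], and Ai and Yin [1] for three colours), and for the non-bipartite minimum degree problem (Balogh, Kostochka, Lavrov and Liu [2]). To my knowledge, the error terms in [4] have not been improved.

### New results

**Theorem 1.** There are absolute constants $n_0$ and $C$ with the following property. Let $G$ be a coloured bipartite graph with $n$ vertices on each side and $\delta(G)\ge d\ge1$.

1. If $d\le 2n/3$ or $n\ge n_0$, then $G$ has a monochromatic $P_{2\kappa}$. For all $n$ and $d$, some such $G$ has no monochromatic $P_{2\kappa+2}$.
2. If $2\kappa>C$, then $G$ has a monochromatic cycle of length at least $2\kappa-C$.
3. If $d\ge 3n/4+C$, then $G$ has a monochromatic cycle of length at least $2\lfloor n/2\rfloor$. This is false for $d=3n/4$.

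So for large $n$ the longest guaranteed path of even order is determined exactly, for every $d$. In particular, the least minimum degree forcing $P_{2\lceil n/2\rceil}$ is $\lceil 3n/4\rceil$. For cycles, both error terms of [4] become additive constants. I do not determine $n_0$ or the best $C$.

The range $d\le2n/3$ follows from a statement in which the order and balance of the host play no role.

**Theorem 2.** Every coloured bipartite graph of minimum degree at least $a+b-1$ has a red $P_{2a}$ or a blue $P_{2b}$. Every coloured bipartite graph of minimum degree $d>40$ has a monochromatic cycle of length at least $d-40$.

This extends the theorem of [5, 6] from $K_{a+b-1,a+b-1}$ to all bipartite graphs with the same minimum degree. Every vertex has red degree at least $a$ or blue degree at least $b$, so Theorem 2 follows at once from the next result (for cycles take $a=b=\lceil d/2\rceil$).

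**Theorem 3.** If at least half of the vertices of a nonempty bipartite graph have degree at least $k$, then it contains $P_{2k}$. If $k>20$, it also contains a cycle of length at least $2k-40$.

For general graphs, the same hypothesis gives a path with $k$ edges (Bazgan, Li and Woźniak [3]). Li and Ning [8] obtain a cycle of length at least $2k$ in a 2-connected $N$-vertex graph with $N/2+k$ vertices of degree at least $k$. Theorem 3 needs neither connectivity nor a surplus.

Its proof uses Pósa rotations and a minimal-subgraph reduction as in [3]. Counting vertices of large colour degree, and analysing vertex covers of monochromatic components, are ideas used for connected matchings in [4].

### Sharpness

The first three constructions are essentially those of [4]. Each listed pair is complete, and there are no other edges.

* If $d\le2n/3$, split each side into classes of sizes $\kappa,\kappa,n-2\kappa$. Colour $X_iY_{i+1}$ red and $X_iY_{i-1}$ blue, with indices mod 3.
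* If $d>2n/3$ and $\kappa=2d-n$, use classes of sizes $n-d,n-d,\kappa$. Colour each $X_iY_i$ blue, and colour $(X_1\cup X_2)Y_3$ and $X_3(Y_1\cup Y_2)$ red.
* If $\kappa=\lceil n/2\rceil$, split one side of $K_{n,n}$ evenly. Colour the edges at one part red and the others blue.

In each case the minimum degree is at least $d$, and every monochromatic component has a side of size at most $\kappa$.

For part 3, take classes $X_{ij},Y_{ij}$ ($i,j\in\{1,2\}$) of size $n/4$. Colour $X_{ij}Y_{i,3-j}$ red and $X_{ij}Y_{3-i,j}$ blue. Colour $X_{ij}Y_{ij}$ red if $i=j$ and blue otherwise. Every monochromatic component is a non-Hamiltonian blow-up of $P_4$ on $n$ vertices. An example with these parameters was given by Liu and Peng [9].

## 2. Proof of Theorem 3

### 2.1 A counting lemma

Let $F$ be a bipartite graph whose vertex set is partitioned into a set $L$ and an independent set $S$. These need not be the sides of $F$. Assign each $s\in S$ to a neighbour $f(s)$, and call $s$ a *satellite* of $f(s)$. Assume that every vertex has at most two satellites.

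An *$L$-path* is a path with both ends in $L$. Let $p$ be the largest order of an $L$-path. By maximality:

**(2.1)** If a neighbour of an end of a longest $L$-path is off the path, then it lies in $S$ and all its neighbours are on the path.

Call $F$ *closable* if one of the following holds:

* $F$ has a cycle of length at least $p$;
* some longest $L$-path $P'$ has an end $w$ such that $F[V(P')-w]$ has a cycle of length at least $p-2$.

A vertex $s\in S$ on an $L$-path is *stray* if $f(s)$ is neither of its two neighbours along the path. Vertices off the path are not stray. A longest $L$-path with fewest strays is *optimal*.

Assume $p\ge3$. Let $P$ be optimal, with $L$-vertices $u=u_1,\dots,u_q=v$ in order. *Gap $i$* is the subpath $u_iPu_{i+1}$. It has $g_i\in\{1,2\}$ edges, and if $g_i=2$ its middle vertex is $s_i$. For $1\le i<q$ define:

* $V_i$, the set of neighbours of $v$ that are $u_i$, a non-stray satellite of $u_i$, or a stray $s_i$;
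* $U_i$, the set of neighbours of $u$ that are $u_{i+1}$, a non-stray satellite of $u_{i+1}$, or a stray $s_i$.

By (2.1), every neighbour of $v$ other than its own non-stray satellites lies in exactly one $V_i$. The same holds for $u$, so

$$\sum_i|V_i|\ge d(v)-2,\qquad \sum_i|U_i|\ge d(u)-2.\tag{2.2}$$

A *connector* at gap $i$ is one of the following:

* the vertex $z=u_i$, if $g_i=1$ and $u_iv$ is an edge;
* a common neighbour $z\in S$ of $u_i$ and $v$ that is off $P$ or equals $s_i$.

Replacing gap $i$ by $u_iv$ or $u_izv$ gives an $L$-path $P_z$ from $u$ to $u_{i+1}$, at least as long as $P$. Hence $P_z$ is longest, and $z\in S$ forces $g_i=2$. If $z\in V_i$, then $P_z$ is optimal. We also have:

**(2.3)** If a connector at gap $i$ is off $P$ and is a satellite of $u_i$ or $v$, then $s_i$ is not stray.

**(2.4)** If $z$ is a connector at gap $i$ and some $z'\in U_i$ differs from $z$, then $F$ is closable.

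If (2.3) failed, $P_z$ would have fewer strays than $P$. In (2.4), if $z'=u_{i+1}$ or $z'\notin P_z$, then $P_z$ closes to a cycle of length at least $p$. Otherwise $z'=s_{i+1}$, and $P_z-u_{i+1}$ closes to a cycle. The mirror images of these statements, with $P$ reversed, also hold.

**Lemma 4.** If $F$ is not closable, then $|U_i|+|V_i|\le g_i$ for every $i$.

*Proof.* Suppose $g_i=1$. Then $V_i\subseteq\{u_i,s_{i-1}\}$. These two vertices are on opposite sides, so $|V_i|\le1$, and likewise $|U_i|\le1$. If both sets are nonempty, (2.4) and its mirror image force $V_i=\{s_{i-1}\}$ and $U_i=\{s_{i+1}\}$. Then $uPs_{i-1}vPu_i$ is a longest $L$-path, and the cycle $uPs_{i-1}vPs_{i+1}u$ shows that $F$ is closable.

Suppose $g_i=2$. If $u_i\in V_i$, then $|V_i|=1$ by parity. If $V_i\subseteq S$ and $s_i$ is stray, then $V_i\subseteq\{s_{i-1},s_i\}$ by (2.3). In the remaining case $V_i$ consists of satellites of $u_i$. So $|V_i|\le2$, and likewise $|U_i|\le 2$.

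If the lemma fails, we may therefore assume $|V_i|=2$ and $U_i\neq\emptyset$. Then $V_i$ contains a connector $z$, and $U_i=\{z\}$ by (2.4). A common element of $U_i$ and $V_i$ must be a stray $s_i$, so $V_i=\{s_{i-1},s_i\}$. The mirror image of (2.4) now gives a contradiction. ∎

### 2.2 Paths

Assume $k\ge2$, and pass to a minimal nonempty subgraph $H$ satisfying the hypothesis. Let $L$ be the set of its *large* vertices, those of degree at least $k$, and let $S$ be the set of the other, *small*, vertices. By minimality, $H$ is connected and $S$ is independent.

Deleting $T\subseteq S$ changes $|L|-|S|$ by at least $|T|-2|N(T)|$. Hence

$$|T|\le2|N(T)|-1\quad\text{for every nonempty }T\subseteq S.\tag{2.5}$$

In particular, each vertex has at most one neighbour of degree one. By Hall's theorem an assignment $f$ as in §2.1 exists, and it can be chosen to give any one prescribed vertex at most one satellite.

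Suppose $H$ has no $P_{2k}$. Then each end of a longest $L$-path has a neighbour off the path, so $p\le2k-2$. If $p=2k-2$, these two neighbours lie on opposite sides and give $P_{2k}$. Thus $p\le2k-3$.

**Step 1: $H$ has no cycle of length at least $p$.**

Let $Q$ be such a cycle, of length $2c$. Then $c<k$.

Suppose some large vertex is off $Q$. Take a path of length $\ell\ge1$ from it to $Q$, continue round $Q$, and drop the last vertex if it is small. This gives an $L$-path of order at least $\ell+2c-1$. So every such path has $\ell=1$. Also $p=2c$, whence $c\le k-2$. The large vertex therefore has two neighbours off $Q$, and one of them has another neighbour. Since $S$ is independent, we obtain a path with $\ell\ge2$ from a large vertex to $Q$, a contradiction.

So $L\subseteq V(Q)$. The set $O=V(H)\setminus V(Q)$ is nonempty because $c<k$. The number of edges of $Q$ with two large ends is
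$$|L|-|S\cap V(Q)|\ge|O|>0.$$
Again $p=2c$ and $c\le k-2$. Orient $Q$. The tail of each of these edges has at least two neighbours in $O$, so two of the tails have a common neighbour $s\in O$. Delete those two edges and join their tails through $s$. The result is an $L$-path of order $2c+1$, a contradiction.

**Step 2: $H$ is not closable.**

Otherwise take $P'$, $w$ and a cycle $Q$ as in the second part of the definition. Then $Q$ contains all vertices of $P'-w$ on the side of $w$. Let $T=N(w)\setminus V(P')$.

Choose an assignment $f'$ that gives $w$ at most one satellite, and put $A=f'(T)\setminus\{w\}$. Then $|T|\le2|A|+1$, and $A\subseteq V(Q)$ by (2.1).

No neighbour along $Q$ of a vertex of $A$ is adjacent to $w$, and no two vertices of $A$ have a common neighbour along $Q$. Indeed, in either case a detour through $w$ would lengthen $Q$ by two, contrary to Step 1. Hence
$$d(w)\le\lfloor p/2\rfloor-2|A|+|T|\le k-1,$$
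a contradiction.

**Step 3: the equality case.**

If $p\le2$, then (2.1) and (2.5) give $k\le p$, which is incompatible with $p\le2k-3$. If $p=3$, then $k\ge3$, and they give a 4-cycle, contrary to Step 1. So $p\ge4$.

Fix $f$. For any optimal path, (2.2) and Lemma 4 give
$$2k-4\le\sum_i(|U_i|+|V_i|)\le p-1\le2k-4.$$
Consequently $u$ and $v$ are on the same side, $v$ has two non-stray satellites, and $|U_i|+|V_i|=g_i$ for all $i$.

Give *level* 0 to the large vertices with fewer than two satellites. Inductively, give level $\ell+1$ to each remaining large vertex that has a satellite adjacent to a vertex of level $\ell$. Every large vertex receives a level, since otherwise the satellites of those without a level violate (2.5).

Choose the optimal path $P$ so that $v$ has least level. Some satellite $s$ of $v$ has a neighbour $w$ of smaller level.

We may assume that $s$ is off $P$. Otherwise $s=s_{q-1}$. By Step 2, $u$ is adjacent to neither satellite of $v$, so $U_{q-1}=\emptyset$. Hence $V_{q-1}$ consists of two satellites of $u_{q-1}$. One of them is off $P$, and we substitute it for $s$.

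By (2.1) and Step 1, $w=u_j$ with $1<j<q$, and $s$ is not adjacent to $u$. Since $s$ is a connector at gap $j$, we have $g_j=2$. By (2.3) and (2.4), $s_j$ is not stray and $U_j=\emptyset$. So $v$ is adjacent to two satellites of $w$.

Now consider gap $j-1$, noting that $u,v,w$ are on the same side. The set $V_{j-1}$ contains no connector, since that would give an optimal path ending at $w$. Hence $V_{j-1}\subseteq\{s_{j-2}\}$.

If $u$ were adjacent to $s_j$, or to a satellite of $w$ off $P$, there would be a cycle of length $p+1$. Hence $U_{j-1}\subseteq\{s_{j-1}\}$.

If $g_{j-1}=1$, both sets are empty, because $s_{j-2}$ is then on the side of $v$. This contradicts equality. If $g_{j-1}=2$, equality forces both sets to be nonempty, and the mirror image of (2.4) contradicts Step 2. This proves the path statement.

### 2.3 Cycles

Let $k>20$, with $H$ minimal and $f$ as above. Deleting the vertices of degree one leaves a connected graph of minimum degree at least two. Let $B$ be a 2-connected end-block of it. Let $z$ be its cut vertex, or any vertex of $B$ if there is none.

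Let $F$ be $B$ with $z$ and its satellites deleted. Then $f$ restricts to $F$, and large vertices have degree at least $k-4$ in $F$.

Let $D$ consist of $V(B-z)$ and its neighbours of degree one. Deleting $D$ from $H$ changes only the degree of $z$, so minimality gives $|D\cap L|\ge|D\cap S|-1$. Remove from $H[D]$ the satellites of $z$, and one further small vertex if there is one. At least half of the remaining vertices have degree at least $k-4$, so there is a $P_{2k-8}$ by §2.2. Trimming its ends shows that $p\ge2k-10$ in $F$.

We may thus assume that $F$ is not closable. Let $P$ be optimal in $F$. Its ends are nonadjacent and have no common neighbour off $P$.

Call gap $i$ a *$v$-gap* if $V_i\ne\emptyset$, and a *$u$-gap* if $U_i\neq\emptyset$. Each element of $V_i$ gives a path of length at most two, with interior off $P$, from $v$ to a *foot* in $\{s_{i-1},u_i,s_i\}$. Similarly, the feet for $U_i$ lie in $\{s_i,u_{i+1},s_{i+1}\}$.

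Suppose there are a $v$-gap $i$ and a $u$-gap $j$ with $i<j$. Take $j-i$ least, and let $a,b$ be corresponding feet. The cycle formed by $uPa$, $bPv$ and the two paths to the feet contains all $u$-gaps and $v$-gaps except possibly $i-1,i,j,j+1$. By (2.2) and Lemma 4, its length is at least $2(k-6)-8$.

Otherwise no $v$-gap precedes a $u$-gap. Discard the last two $u$-gaps and the first two $v$-gaps. The remaining gaps of each kind have total length at least $k-10$. Let $a$ be a foot of the last remaining $u$-gap, and $a'$ a foot of the first remaining $v$-gap. The sets
$$A=V(uPa)\cup(N_F(u)\setminus V(P)),\qquad A'=V(a'Pv)\cup(N_F(v)\setminus V(P))$$
are disjoint.

Every $b\in A-a$ is joined to $a$ inside $A$ by a path of length at least $k-18$. If $b$ is off $P$, use $buPa$. Otherwise go back along $P$ to $u$, jump to the first foot of $u$ after $b$, and continue to $a$. The skipped stretch has no foot of $u$ in its interior, so it shares edges with at most three $u$-gaps. At most one more gap is lost at $a$. The same holds for $A'$ and $a'$.

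Since $B$ is 2-connected, the augmenting-path form of Menger's theorem, applied to $aPa'$, gives two disjoint $A$–$A'$ paths whose ends include $a$ and $a'$. They complete a cycle of length at least $2k-36$. This proves Theorems 3 and 2. ∎

## 3. The range $d>2n/3$: set-up and tools

Suppose one of the positive assertions of Theorem 1 fails for every choice of constants. By Theorem 2 there is a sequence of counterexamples $G$, with sides $X,Y$, with $n\to\infty$ and $t=n-d<n/3$, of one of three types.

* **(A)** $k=\kappa$, and there is no monochromatic $P_{2k}$.
* **(B)** $k=\kappa$, and all monochromatic cycles have length at most $2k-\omega$, where $\omega\to\infty$.
* **(C)** $n=2k$, $n-4t\to\infty$, and all monochromatic cycles are shorter than $2k$. (For odd $n$, first delete a vertex from each side.)

We use $t$ only as an upper bound on the number of non-neighbours of a vertex on the opposite side. So we may raise $t$ to at least $\lfloor n/4\rfloor$ in (A) and (B), and to at least $\lfloor n/4-\sqrt n\rfloor$ in (C).

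**Conventions.** Write $a\approx b$ if $a-b=o(n)$, and $a\lesssim b$ if $a\le b+o(n)$. Write $a\prec b$ if $b-a\ge cn$ for a constant $c>0$. Such bounds are uniform over the vertices concerned. We pass to subsequences freely, and non-existence statements refer to every subsequence. "Almost all" means all but $o(n)$. A pair of sets on opposite sides is *sparse* if it has $o(n^2)$ edges, and *full* if it misses $o(n^2)$ edges.

In all three types there is no monochromatic cycle of length at least $2k$, and

$$n\ge k+2t,\qquad n\ge2k-1,\qquad n\approx k+2t,\qquad k/2\lesssim t<k.\tag{3.1}$$

### 3.1 Blocks

From now on, a *block of size $s\succ0$* is a bipartite graph $(U,V)$ such that:

* $|U|\approx|V|\approx s$, and the minimum degree is $\succ0$;
* there is no sparse pair $U'\subseteq U$, $V'\subseteq V$ with $|U'|,|V'|\succ0$ and $|U'|+|V'|\gtrsim s$.

A block remains a block if we delete $o(n)$ vertices, or add $o(n)$ vertices that each have $\succ0$ neighbours in it. A full pair with both sides $\approx s$ becomes a block after deleting $o(n)$ vertices.

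We use the following theorem of Kühn, Osthus and Treglown [7]. For each $\eta>0$ there is $\tau>0$ such that, for $0<\nu\le\tau$ and $N$ large, an $N$-vertex digraph is Hamiltonian whenever both of these hold:

* all in- and outdegrees are at least $\eta N$;
* for each set $I$ with $\tau N<|I|<(1-\tau)N$, at least $|I|+\nu N$ vertices have at least $\nu N$ in-neighbours in $I$.

**Lemma 5.**

(a) In a block with $|U|=|V|$, any $u\in U$ and $v\in V$ are the ends of a Hamilton path. In particular, such a block is Hamiltonian.

(b) Suppose a bipartite graph has both sides $\approx s\succ0$ and minimum degree $\succ0$, and almost all its degrees are $\gtrsim s/2$. Then it is a block, or it splits into two full blocks $(U_1,V_1),(U_2,V_2)$ of size $s/2$ with $(U_1,V_2)$ sparse.

*Proof.* (a) The block minus $u,v$ has a perfect matching, since a violation of Hall's condition would give a forbidden empty pair. Add $uv$, and write the matching as $\{u_iv_i\}$. Form a digraph with an arc $i\to j$ whenever $i\ne j$ and $v_iu_j$ is an edge.

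If the expansion condition failed for fixed $\tau$ and $\nu\to0$, we would obtain a forbidden sparse pair. So there is a directed Hamilton cycle, and it gives the required path.

(b) The degree condition forces a forbidden sparse pair to satisfy $|U'|\approx|V'|\approx s/2$. It then forces $(U',V\setminus V')$ and $(U\setminus U',V')$ to be full. Reassign $o(n)$ vertices to obtain the minimum degrees. ∎

It follows that any two vertices of a block are joined by a path covering almost all of the block. They are also joined by a path of length $O(1)$, since a block is connected and has linear minimum degree. Menger's theorem therefore gives:

**(3.2)** Two disjoint blocks in $G$ of the same colour and of total size $\succ k$ can be separated in that colour by deleting at most one vertex. In type (A), no deletion is needed.

**Lemma 6.** Let a bipartite graph $(U,V)$ be partitioned into two full blocks $(U_1,V_1),(U_2,V_2)$. Let $h\le\min\{|U|,|V|\}$ with $h\approx|U|$. Suppose that for each $i\in\{1,2\}$ at least one of the following holds:

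(a) $|V_i|+|U_{3-i}|\ge h$;

(b) $(U_i,V_{3-i})$ contains a matching of size $\succ0$;

(c) $d(u)+d(v)\ge h$ for all $u\in U_i$ and $v\in V_{3-i}$.

If an edge joins the two blocks, the graph contains $P_{2h}$. If two disjoint edges join them, it contains a cycle of length at least $2h-4$.

*Proof.* Let $\mu=\sum_i\min\{|U_i|,|V_i|\}$. Lemma 5(a), applied to largest balanced sub-blocks containing the ends of the joining edges, gives $P_{2\mu}$. With two disjoint joining edges we get a cycle of length at least $2\mu-2$, since parity costs at most one vertex in each block.

So assume $j=h-\mu\ge1$. Then $j=o(n)$. The two minima are attained on different sides, say $\mu=|V_1|+|U_2|$, so (a) fails for $i=1$.

We find $j$ disjoint *bridges*. A bridge is a path of length two or four, with its ends in one block and its interior in the other, whose first and last edges lie in $(U_1,V_2)$.

If (b) holds for $i=1$, join pairs of matching edges through common neighbours in $U_2$.

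Otherwise (c) holds, and $(U_1,V_2)$ has a vertex cover $T$ of size $o(n)$. Let $\alpha$ and $\beta$ be the minimum degrees of $U_1$ and $V_2$ in this pair. By (c), $\alpha+\beta\ge j$. We greedily find up to $\alpha$ bridges with centre in $T\cap V_2$ and ends in $U_1\setminus T$. While fewer than $\alpha$ centres are used, every unused vertex of $U_1\setminus T$ has an unused neighbour in $T\cap V_2$, and two of them share one. Symmetrically, we find up to $\beta$ bridges with ends in $V_2\setminus T$. Stop at $j$ bridges in total.

For the path, replace one bridge by one of its edges $uv$, with $u\in U_1$ and $v\in V_2$. Starting from $u$, link the bridges with ends in $U_1$ by short paths in the first block. Then use Lemma 5(a) to cover the rest of $V_1$, ending in $U_1$. Do the same from $v$ in the second block, covering $U_2$.

Including the interiors of the bridges, this needs $|V_1|+j\le|U_1|$ vertices of $U_1$ and $|U_2|+j\le|V_2|$ vertices of $V_2$. So it is possible, and the path has $2h$ vertices.

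For the cycle, if $j=1$ then $2\mu-2=2h-4$ suffices. If $j\ge2$, replace two bridges by single edges and link them in the same way. This gives length $2h-2$. ∎

### 3.2 Regularity

A *small cover* of a component is a vertex cover of size $\lesssim k$.

**Lemma 7.** We can delete $o(n^2)$ edges from $G$ to obtain a graph $G_0$ such that:

(a) every monochromatic component of $G_0$ has a small cover;

(b) the vertex set of any monochromatic matching of $G_0$ can be partitioned into $o(n)$ paths of that colour in $G$, single vertices being allowed.

*Proof.* Apply the two-colour regularity lemma with parameters $\varepsilon\ll\rho$ tending to zero slowly, and let $N$ be the cluster size. Delete the edges at exceptional vertices and the edges in irregular pairs. In each pair, also delete the edges of any colour of density below $\rho$.

By Łuczak's lemma ([10]; see also [4, Section 5]), a matching with $m$ edges in one monochromatic component of the reduced graph gives a monochromatic cycle of length at least $2mN-o(n)$. Kőnig's theorem now gives (a).

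For (b), count the matching edges in each pair of clusters. By alternately raising and lowering these counts along cycles, make their support a forest while preserving the total at each cluster. The matched vertices then split into at most $2n/N$ balanced pairs, each inside a dense regular pair.

In each such pair, any two opposite sets of more than $\varepsilon N$ vertices are joined by an edge. Run depth-first search until the finished and unvisited sets have equal size. There are no edges between these two sets, so the current path misses $O(\varepsilon N)$ vertices of the pair. Summing over the pairs proves (b). ∎

A monochromatic component is *wide* if one of its sides has size $\succ k$. Among all subsequences and all graphs obtained from $G_0$ by deleting $o(n^2)$ edges, choose $G'$ with the fewest wide components. Both parts of Lemma 7 hold for $G'$.

Almost all vertices lose only $o(n)$ edges in passing from $G$ to $G'$. Call them *typical*.

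## 4. There is no wide component

In this section, components are those of $G'$. All statements also hold with the colours or the sides exchanged.

**Lemma 8.** Let $R\subseteq X$ consist of typical vertices, with $|R|\succ k$. Suppose all its red neighbours in $G'$ lie in a set $Z\subseteq Y$ with $|Z|\approx k$. Then there are distinct blue components $B_1,B_2$ covering $R$ such that $R_i=R\cap B_i$ and $Y_i=(Y\setminus Z)\cap B_i$ satisfy
$$0\prec|R_i|\lesssim t,\qquad |Y_i|\approx t.$$
In $G'$, each vertex of $R_i$ is adjacent to almost all of $Z\cup Y_i$. In particular, $|R|\lesssim2t$ and $t\succ k/2$.

*Proof.* Let $W$ be the set of typical vertices of $Y\setminus Z$, so $|W|\approx2t$. In the blue pair $(R,W)$, vertices of $R$ have degree $\gtrsim t$ and vertices of $W$ have degree $\gtrsim|R|-t\succ0$. So at most two blue components meet $R$. If there are two, then $G'$ has no edges between $R_i$ and $Y_{3-i}$, and all the assertions follow.

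Suppose there is only one, with a small cover $T$. Some vertex of $R$ is outside $T$, so $|T\cap W|\gtrsim t$. If a vertex of $W$ were outside $T$, we would also have $|T\cap R|\gtrsim|R|-t$, giving $|T|\succ k$. Hence $W\subseteq T$. So $t\approx k/2$ and $|T\setminus W|=o(n)$.

Remove $T$ from $R$. In $G$, each remaining vertex has $o(n)$ blue edges to $Z$ and $o(n)$ red edges to $Y\setminus Z$. By choosing at random, we find a $k$-set $R^*\subseteq R$ in which every $y\in Y$ has $\gtrsim k(1-t/|R|)\succ k/2$ neighbours.

Give each $y$ the majority colour of its edges to $R^*$. Since $n\ge2k-1$, some $k$-set $Y^*$ receives a single colour. Up to $o(n)$ vertices, $Y^*$ is $Z$ or $W$.

In that colour, $(R^*,Y^*)$ has minimum degree $\succ0$. All degrees in $R^*$ are $\gtrsim k/2$, and almost all degrees in $Y^*$ are $\succ k/2$. By Lemma 5 it is a block, and so it has a cycle of length $2k$, a contradiction. ∎

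**Lemma 9.** Let $K$ be a red component with $|K\cap X|\succ k$ and a small cover $S$ such that $|S\cap Y|\prec k$. Then $|(K\cap X)\setminus S|\lesssim t$. Moreover, there is a blue component $B$ with $|B\cap Y|\succ k$ such that every small cover of $B$ misses $\succ t$ vertices of $B\cap Y$.

*Proof.* Let $R$ and $W$ be the sets of typical vertices of $(K\cap X)\setminus S$ and of $Y\setminus S$. Put $r=|R|$ and $z=|S\cap Y|$. Then
$$r\gtrsim|K\cap X|-k+z\succ z,\qquad |W|\approx n-z\succ2t.$$
Each vertex of $R$ has $\gtrsim n-z-t\succ|W|/2$ blue neighbours in $W$. So $R$ lies in one blue component $B$. Let $T$ be any small cover of $B$.

Suppose $r\succ t$. Then $W\subseteq B$, and a vertex of $W\setminus T$ shows that $|T\cap R|\gtrsim r-t$. A vertex of $R\setminus T$ would now give $|T|\gtrsim(r-t)+(n-z-t)\succ k$. So $R\subseteq T$, and
$$|W\setminus T|\gtrsim n-z-(k-r)\succ2t.$$
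All blue neighbours of $W\setminus T$ lie in $T\cap X$. Enlarging $T\cap X$ to size $\approx k$, we contradict Lemma 8.

Hence $z\prec r\lesssim t$. Vertices of $R$ then have blue degree $\gtrsim k+t-z\succ k$, so $R\subseteq T$. Therefore $|(B\cap Y)\setminus T|\gtrsim(k+t-z)-(k-r)\succ t$. ∎

Call a component with wide side in $X$ *pure* if each of its small covers has $\approx k$ vertices in $Y$, and symmetrically for a wide side in $Y$. The component $B$ of Lemma 9 is pure, by the first assertion of that lemma applied to $B$. So if there is a wide component, there is a pure one.

Call a component *heavy* if $\succ0$ of its vertices on one side, say $Y$, have degree $\gtrsim k+t$ in it. A small cover $S$ must contain these vertices, so it misses $\gtrsim t+|S\cap Y|\succ t$ vertices of the component in $X$. By Lemma 9, a heavy component is pure.

**Proposition 10.** $G'$ has no wide component.

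*Proof.* Otherwise choose a pure component $K$, heavy if this is possible along some subsequence. Say $K$ is red with wide side in $X$. Take a small cover $S$, let $Z=S\cap Y$, and let $R$ be the set of typical vertices of $(K\cap X)\setminus S$. Apply Lemma 8. Since $t\succ k/2$, the type is (A) or (B).

**Step 1: the structure of $K$.**

The pair $(R,Z)$ is full in $G'$, and no vertex lies in both $B_1$ and $B_2$. After discarding $o(n)$ vertices of $Z$, we can therefore partition $Z=Z_1\cup Z_2$ so that each vertex of $Z_i$ is joined in $K$ to almost all of $R_i$. We may assume that each $Z_i$ is empty or has size $\succ0$.

The pairs $(R_1,Z_2)$ and $(R_2,Z_1)$ are not both sparse in $K$. Otherwise, deleting $o(n^2)$ edges would leave only the edges of $K$ in $(R_1,Z_1)$ and $(R_2,Z_2)$, which reduces the number of wide components. This has two consequences.

* There are sets $R_i^+\subseteq R_i$ of size $\succ0$, all of whose vertices have $\succ0$ red neighbours in $Z$.
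* If both $Z_i$ are nonempty, then $\succ0$ vertices of $R$ have $\succ0$ red neighbours in each $Z_i$.

If $K$ is heavy, then $k+t\lesssim|R|\lesssim2t$, so $\succ0$ vertices of $Z$ are red to almost all of $R$. In that case we can and do choose $|R_1^+|\approx|R_2^+|\approx t$.

**Step 2: a red cycle.**

A *cherry* is a red path of length two in $G$ with centre in $Y\setminus Z$ and both ends in the same $R_i^+$. We claim that any $o(n)$ disjoint cherries lie on a red cycle whose $X$-vertices are in $R$ and whose $Y$-vertices are exactly $Z$ and the centres.

First, there is a constant $\gamma>0$ such that $K-Q$ has a matching of size $\gtrsim k$ whenever $Q\subseteq R$ and $|Q|\le2\gamma n$. Indeed, a cover $T$ of $K-Q$ with $|T|\prec k$ misses a vertex of $Z$. So the cover $T\cup Q$ of $K$ contains almost all of $R_1$ or of $R_2$. If this happened for arbitrarily small $\gamma$, a diagonal subsequence would contradict purity.

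Take $\gamma$ small, and reserve a set $Q$ consisting of $\lfloor\gamma n\rfloor$ vertices of each $R_i$. Almost all edges of the matching in $K-Q$ lie in $(R,Z)$. By Lemma 7(b), $Z$ is covered by $o(n)$ disjoint red paths in $(R\setminus Q)\cup Z$.

Extend the cherries disjointly into $Z$ by one edge at each end. If both $Z_i$ are nonempty, also choose three further disjoint red paths $z_1xz_2$ with $z_i\in Z_i$ and $x\in R$. Delete all these vertices from the earlier paths, and trim the pieces so that their ends lie in $Z$. We now have $o(n)$ disjoint paths, with ends in $Z$, covering $Z$ and the cherries.

If both $Z_i$ are nonempty, make the number of paths with one end in each $Z_i$ even and positive. To do so, delete the middle vertex of one path $z_1xz_2$ if necessary. The paths can then be ordered cyclically so that consecutive ends lie in the same $Z_i$. Joining them through distinct common neighbours in $Q$ proves the claim.

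Take a maximal family of disjoint cherries. It has size $o(n)$, since $|Z|\approx k$ and there is no red cycle of length at least $2k$. Let $\Gamma$ be the resulting cycle, of length $2h$, where $h<k$ and $h\approx k$.

**Step 3: the vertices off the cycle.**

Let $R_i^\circ$ be $R_i^+$ minus the cherries, and let $Y^\circ=Y\setminus V(\Gamma)$. By maximality, each vertex of $Y^\circ$ has at most one red neighbour in each $R_i^\circ$.

The blue pair $(R_i,Y_i)$ contains a block with side $R_i$, and $|R_1|+|R_2|\succ k$. By (3.2), after discarding at most one vertex (none in type (A)), no vertex of $Y^\circ$ has blue neighbours in both $R_1^\circ$ and $R_2^\circ$.

Partition $Y^\circ=Y_1^\circ\cup Y_2^\circ$ so that $(R_i^\circ,Y_i^\circ)$ has no blue edge. Counting the edges of this pair gives

$$|R_i^\circ|\,(|Y_i^\circ|-t)\le|Y_i^\circ|.\tag{4.1}$$

Hence $|Y_i^\circ|\le t+O(1)$. Since $n-h\ge2t+(k-h)$, we get $k-h=O(1)$. This excludes type (B).

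In type (A) we have $|Y_1^\circ|+|Y_2^\circ|\ge2t+(k-h)$. Whenever $|Y_i^\circ|>t$, every vertex of $R_i^\circ$ has a red neighbour in $Y_i^\circ$. The set $N_i$ of these neighbours then has size at least $|R_i^\circ|\succ0$.

Suppose $h=k-1$, and take such a red edge $xy$ with $x\in R_i^\circ$. If $x\notin\Gamma$, then $x$ has a red neighbour on $\Gamma$, which gives $P_{2k}$. If $x\in\Gamma$, go from $y$ through $x$ and round $\Gamma$. This path ends in $Z$, because $x$ is not in a cherry. Extending it to an unused vertex of $Q$ gives $P_{2k}$.

So $h\le k-2$. Let $|Y_i^\circ|>t$. The red pair $(X\setminus R,N_i)$ is sparse, since otherwise it contains a path of length $\succ0$ starting in $N_i$, which can be attached to $\Gamma$ through $R_i^\circ$. The red pair $(R,N_i)$ is also sparse.

Hence almost all vertices of $N_i$ have blue degree $\gtrsim n-t\approx k+t$ in $G'$. Almost all of them lie in $Y_{3-i}$, because they have no blue neighbour in $R_i^\circ$. Thus

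$$|Y_i^\circ|>t\ \Longrightarrow\ B_{3-i}\text{ is heavy and }|B_{3-i}\cap X|\gtrsim k+t.\tag{4.2}$$

This applies to at least one $i$, so $K$ was chosen heavy. Then $|R_1^\circ|\approx|R_2^\circ|\approx t$, and (4.1) gives $|Y_i^\circ|\le t+1$ for both $i$. The two sizes sum to at least $2t+2$, so both equal $t+1$. Now (4.2) gives $n\gtrsim2(k+t)$, contrary to (3.1). ∎

## 5. Completion of the proof

**Lemma 11.** Let $G''$ be obtained from $G$ by deleting $o(n)$ vertices and $o(n^2)$ edges, and suppose it has no wide component. Consider its monochromatic components that contain a typical vertex of $G''$.

(a) If $t\approx k$, there are three in each colour. Each is full, with both sides $\approx k$.

(b) If $t\prec k$, then $t\approx k/2$. Each has both sides $\approx t$ and is full, or has both sides $\approx k$. Some colour has two of the latter kind.

*Proof.* A typical vertex has degree $\gtrsim k+t$, and its degree in each colour is $\lesssim k$. So its degree in each colour is $\gtrsim t$. This gives (a), and shows that the components considered have both sides $\gtrsim t$.

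Let $t\prec k$. Suppose a red component $K$ has $|K\cap X|\succ t$ and $|K\cap Y|\prec k$. Then $|Y\setminus K|\succ2t$, so the typical vertices of $K\cap X$ and $Y\setminus K$ lie in one blue component. That component is wide, a contradiction. By symmetry, only the two stated shapes occur.

Since $2t\prec k+t$, every typical vertex lies in a component with sides $\approx k$. Suppose each colour has at most one such component. As $n\gtrsim2k$, there is one of each colour, and they are almost disjoint. A typical vertex lying only in the red one has no neighbour lying only in the blue one. It thus has $\gtrsim k\succ t$ non-neighbours, which is impossible.

So some colour has two such components. They leave $n-2k+o(n)\prec t$ vertices on each side, so they contain all typical vertices. Hence $n\approx2k$. ∎

By Proposition 10, the lemma applies to $G'$.

### 5.1 The case $t\approx k$

Each of the six components contains a block covering almost all of it. Consider the $3\times3$ matrix recording how many vertices of $Y$ each red block shares with each blue block. All its row and column sums are $\approx k$. By Hall's theorem we can number the blocks so that red block $i$ and blue block $i$ share $\succ0$ vertices of $Y$.

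By (3.2), a set $D$ of at most six vertices, empty in type (A), separates every two blocks of the same colour. Choose $y_i\in Y\setminus D$ in red block $i$ and blue block $i$.

No vertex of $X\setminus D$ is adjacent to all of $y_1,y_2,y_3$, since two of the three edges would have the same colour. Hence $n-|D|\le3t$.

In type (A) this contradicts (3.1). In type (B) it gives $k\le t+6$, so $\delta(G)\ge k+t\ge2k-6$. Theorem 2 then yields a monochromatic cycle of length at least $2k-46$, a contradiction. Type (C) has $t\approx k/2$ and does not occur here.

### 5.2 The case $t\approx k/2$: passing to components of $G$

Now $n\approx2k\approx4t$. By Lemmas 11 and 5(b), in each colour almost all vertices are covered by disjoint blocks. Each is a *half block*, of size $k$, or a full *quarter block*, of size $t$. We split a component into quarter blocks only when Lemma 5(b) requires it.

For each colour, add to a block every leftover vertex that has at least $n/100$ neighbours of that colour in it, choosing one block if there are several. Call the vertices still outside all red blocks *red-poor*, and define *blue-poor* similarly.

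A red-poor vertex has red degree $\lesssim4n/100$. Say that it *sees* a blue block if it has at least $n/100$ blue neighbours there. The blocks it sees have total size $\gtrsim 3n/4-8n/100$, and hence $\gtrsim3n/4$.

**Lemma 12.** There is a set $D$ of $O(1)$ vertices, empty in type (A), such that $G^*=G-D$ has no poor vertex and no wide component. In types (B) and (C), any two blocks of one colour that are joined in $G^*$ by an edge of that colour are joined by unboundedly many disjoint such edges.

*Proof.* **Types (B) and (C).** Four poor vertices seeing the same blocks would give a monochromatic cycle of length $\gtrsim3n/2$. So there are $O(1)$ poor vertices. Delete them.

For any two blocks of one colour, if the maximum matching of that colour between them is bounded, delete its vertices. Each monochromatic component is now a union of blocks, linked by unbounded matchings. Walking round a spanning tree of its blocks gives a cycle covering almost all of it. So no component is wide.

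**Type (A).** A poor vertex lies in a wide component of $G$, so it suffices to exclude wide components. Suppose $G$ has a wide blue component.

By (3.2), this component contains no half block. So it contains at least three quarter blocks, and there are four blue quarter blocks in all. No two of them are joined by two disjoint blue edges, since the resulting cycle of length $\approx2k$ would extend to a path through a third block.

Thus almost all vertices have blue degree $\approx t$ and red degree $\gtrsim k$. So the red blocks are two half blocks. By (3.2) they lie in different red components of $G$.

Two red-poor vertices would give a blue path through three blocks. So there is at most one, and we may assume that there is none in $X$. As $n\ge2k-1$, some red block has a side $U\subseteq X$ with $|U|\ge k$.

The red component of this block has at most $k-1$ vertices in $Y$. Otherwise Lemma 5(a) gives $P_{2k}$, using the poor vertex as an end if necessary. Let $V$ be the rest of $Y$. Then $|U|\approx|V|\approx k$ and
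$$|V|\ge n-k+1\ge\max\{k,2t+1\}.$$

All edges of $G[U,V]$ are blue. This graph is connected, since vertices of $U$ have degree greater than $|V|/2$ and no vertex is isolated. Degrees of opposite vertices in it sum to at least $|U|+|V|-2t\ge k$. Lemma 5 and condition (c) of Lemma 6 give a blue $P_{2k}$, a contradiction. ∎

### 5.3 The final configurations

Put $n'=n-|D|$ and $h=k-|D|$. Both sides of $G^*$ have at least $n'$ vertices, and
$$n'\ge2h-1,\qquad n'\ge h+2t.$$
In type (A) it suffices to find a monochromatic $P_{2h}$. In type (B) it suffices to find a monochromatic cycle of length at least $2h-4$.

Every vertex of $G^*$ is typical. By Lemma 11 we may assume that $G^*$ has exactly two red components, $(X_1,Y_1)$ and $(X_2,Y_2)$. All four *halves* $X_i,Y_i$ have size $\approx k$. All edges of $(X_1,Y_2)$ and $(X_2,Y_1)$ are blue. Each of these two pairs has minimum degree $\gtrsim t$, so it is connected or consists of two full components with sides $\approx t$.

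**Case 1: some $(X_i,Y_i)$ contains a blue edge.**

This edge joins a component of $(X_1,Y_2)$ to a component of $(X_2,Y_1)$. No blue component is wide, so both pairs are disconnected, and the two joined pieces form an entire blue component.

Label the four pieces $(X_{ij},Y_{3-i,j})$, where $X_{ij}\subseteq X_i$ and $Y_{ij}\subseteq Y_i$, and where $j=1$ for the two joined pieces.

There are no edges between $X_{ij}$ and $Y_{3-i,3-j}$. So all eight classes have size at most $t$, and every vertex is adjacent to almost all of the other three opposite classes. The edges of $(X_{ij},Y_{i,3-j})$ are red, and those of $(X_{ij},Y_{3-i,j})$ are blue. Since $n'\le4t$, the type is not (C).

Choose $i,j$ with $|X_{ij}|+|Y_{ij}|\ge\lceil n'/2\rceil\ge h$. By symmetry, assume that at least half the edges of $(X_{ij},Y_{ij})$ are red. Apply Lemma 6 to the red blocks
$$(U_1,V_1)=(X_{ij},Y_{i,3-j}),\qquad(U_2,V_2)=(X_{i,3-j},Y_{ij}).$$
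Both sides of their union have at least $n'-2t\ge h$ vertices. Condition (b) holds for the first index, and condition (a) for the second. We obtain the required path and cycle.

**Case 2: all four pairs $(X_a,Y_b)$ are monochromatic.**

*Types (A) and (B).* Let $X_a$ and $Y_b$ be the larger halves. Each has at least $h$ vertices. In $(X_a,Y_b)$, degrees of opposite vertices sum to at least $n'-2t\ge h$.

If this pair is connected, it is a monochromatic component of $G^*$. It therefore consists of one half block or two quarter blocks. Lemma 5, or Lemma 6 with condition (c), finishes the proof.

If it is disconnected, each side of each of its two components has size at most $t$ and $\approx t$. So $|Y_{3-b}|\ge n'-2t\ge h$, and $(X_a,Y_{3-b})$ is a full block. It contains a cycle of length $2h$.

*Type (C).* Give each $v\in D$ a colour towards each opposite half, namely the majority colour of its edges to that half. Call $v$ a *link* if its two colours agree. Add every non-link to the half on its own side that has the same colour pattern.

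Suppose an enlarged half, say in $X$, contains a $k$-set $U$. Since $n=2k$, some $k$ vertices of $Y$ have the same colour towards this half. Consider the graph of that colour between them and $U$. All but $O(1)$ of its vertices have degree at least $k-t-O(1)>k/2$, and the others have degree $\succ0$.

Moon and Moser [11] proved that a bipartite graph with $k$ vertices on each side is Hamiltonian if, for each $1\le i\le k/2$, each side has fewer than $i$ vertices of degree at most $i$. This gives a monochromatic cycle of length $2k$, a contradiction.

So every enlarged half has at most $k-1$ vertices. Hence each side contains at least two links, and some two links have the same colour.

Moreover, every original half has $k-O(1)>2t$ vertices. So all four pairs are connected and are monochromatic components of $G^*$. By Lemmas 5 and 12, any two vertices of one pair are joined by a path covering almost all of it. The two links therefore join the two pairs of their colour into a cycle of length $\approx2n$, a contradiction.

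All three types are impossible, and Theorem 1 follows. ∎
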